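\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\pp}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\sc Jacobian syzygies of plane curves:}\\[3pt]
{\Large\sc sharp Poincar\'e bounds and minimal Tjurina numbers}
\footnotetext{Mathematics Subject Classification 2020. Primary 14H50, 13D02, 32S65; Secondary 14N20, 14B05, 13D45.}
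\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A reduced complex plane curve of degree $d$ whose Jacobian syzygies start in degree $r<d-2$ must have singularities other than nodes. We determine exactly how large these must be, as measured by the difference between the Tjurina number and the delta invariant. The answer is given for arbitrary curves, for curves containing no $d-r$ concurrent lines, and for irreducible curves. Together with a companion inequality for the Milnor number, it extends the Cerveau--Lins Neto bound in the Poincar\'e problem to all singularities, in a sharp form. The main application concerns arrangements of $d$ lines with no point of multiplicity $d-r$. We show that their least Tjurina number is
$\binom d2+\binom{d-r-1}2+\binom{\lceil (d-r)/2\rceil}2$,
for every pair $(d,r)$ that can occur. This settles the remaining case of a question of Dimca.
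\end{abstract}

\section*{Introduction}

Let $R=\CC[x,y,z]$ carry the standard grading and let $C=V(f)\subset\pp^2$ be a reduced curve of degree $d\geq2$. The partial derivatives of $f$ generate the Jacobian ideal $J$. Its saturation defines the singular scheme of $C$, whose degree is the total Tjurina number $\tau$. The ideal itself carries a finer invariant, the least degree $r$ of a syzygy among the three partials. Throughout we put
$$s:=d-r$$
and call this number the {\em gap} of $C$. A smooth curve has gap $1$ and a nodal curve has gap at most $2$. Our subject is how singular a curve of large gap has to be.

The matter has been studied from two sides. In foliation theory it is a form of the Poincar\'e problem, since $r\leq n$ whenever $C$ is invariant under a foliation of degree $n$. Cerveau and Lins Neto \cite{CL} proved that $d\leq n+2$ if $C$ is nodal, and Carnicer \cite{Ca} proved the same if the foliation has no dicritical singularity on $C$. In general $d$ is not bounded in terms of $n$, so a correction term is needed. Such terms have been given through resolution data \cite{CC}, through indices of vector fields \cite{Br}, and through the regularity of the singular scheme \cite{EK}. There is also the inequality $\tau\geq(d-1)(s-1)$ of du Plessis and Wall \cite{dPW}.

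On the side of line arrangements, Dimca \cite{D3} found that the last inequality can be improved. Let $m$ be the largest multiplicity of a point of the arrangement, so that $m\leq s$. For non-free arrangements he gave a general improvement and, in the case $r\neq d-m$, the further bound
$$\tau\geq (d-1)(s-1)+\binom r2+\binom m2+1 .$$
After recalling these two results in \cite[Section 6]{D4}, he asks for the best lower bound. Recently Nasrollah Nejad and Nouri \cite{NN} proved for all essential arrangements that
\begin{equation}\label{known}
\tau\geq(d-1)(s-1)+\binom{r+1}2=\binom d2+\binom{s-1}2 .
\end{equation}
Equality holds for $s$ concurrent lines together with $r$ general ones, so this answers the question when $r=d-m$. In that case a syzygy of least degree can be read off from a single point. The case $r\neq d-m$, where it cannot, has to our knowledge remained open.

The principal results below are Theorem~\ref{analytic}, Theorem~\ref{topological} and Theorem~\ref{main}. The sections are arranged as follows.

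Section~\ref{curves} treats arbitrary reduced curves. Duality for an ideal with three generators converts syzygies into cohomology of the singular scheme, which we compare with the conductor. With $\delta$ the total delta invariant, this yields
$$\tau-\delta\ \geq\
\begin{cases}
\binom{s-1}2 & \text{always,}\\[2pt]
\lfloor (s-1)^2/2\rfloor & \text{if $C$ contains no $s$ concurrent lines,}\\[2pt]
\binom s2 & \text{if $C$ is irreducible.}
\end{cases}$$
Each bound is attained for every $s\geq3$. The first extends (\ref{known}) to all curves. We then prove that a curve of degree $d\geq n+2$ and total Milnor number $\mu$, invariant under a foliation of degree $n$, satisfies
$$(d-n-2)(2d-n-2)\leq4(\mu-\delta).$$
Here equality holds for unions of smooth members of a general pencil. These bounds involve the singularities of the curve. We do not address the version of Poincar\'e's problem that asks for a bound in terms of the foliation alone.

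Section~\ref{lines} turns to line arrangements and settles the case $r\neq d-m$. This case occurs exactly when $d/3\leq r\leq d-4$, and the minimum of $\tau$ then exceeds (\ref{known}) by $\binom{\lceil s/2\rceil}2$. For $s\neq5$ the extremal arrangements are characterized in terms of a free subarrangement. We close with sharp bounds for some prescribed values of $m$ and with two questions.

\medskip

Here is the terminology to be used. At a singular point $p$ of $C$ we write $m_p$, $b_p$, $\delta_p$, $\mu_p$, $\tau_p$ for the multiplicity, the number of branches, the delta invariant, the Milnor number and the Tjurina number. The last three symbols without a subscript denote sums over all singular points. Milnor's formula reads $\mu_p=2\delta_p-b_p+1$. If in suitable analytic coordinates $C$ is a union of $m_p$ lines through $p$, then $\tau_p=\mu_p=(m_p-1)^2$ and $\delta_p=\binom{m_p}2$, whence
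\begin{equation}\label{ordinary}
\tau_p-\delta_p=\mu_p-\delta_p=\binom{m_p-1}2 .
\end{equation}
In particular nodes contribute nothing to either difference.

A derivation of $R$ is identified with its vector of coefficients and graded by their degree. The Euler derivation is $\eps=(x,y,z)$. We set
$$D(f)=\{\theta\mid\theta(f)\in(f)\},\qquad \Syz(f)=\{\theta\mid\theta(f)=0\},$$
so that $D(f)=R\eps\oplus\Syz(f)$. The curve is {\em free with exponents} $(d_1,d_2)$ if $\Syz(f)\simeq R(-d_1)\oplus R(-d_2)$. The resolution of $R/J$ then gives $d_1+d_2=d-1$ and $\tau=(d-1)^2-d_1d_2$.

A {\em projective $1$-form of degree $n$} is a form $\omega=A_1dx+A_2dy+A_3dz$ with $A_i\in R_{n+1}$ and $xA_1+yA_2+zA_3=0$. It is a {\em foliation} if the $A_i$ have no common factor. Their finitely many common zeros in $\pp^2$ are then its {\em singular points}. Let $\Omega(f)$ be the graded module of projective $1$-forms $\omega$ such that $f$ divides $\omega\wedge df$. This condition can be checked on each irreducible factor of $f$ separately. The curve $C$ is {\em invariant} under a foliation $\omega$ if $\omega\in\Omega(f)$.

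\section{Reduced plane curves}\label{curves}

\subsection{Syzygies as differential forms}

This part collects known facts in the shape needed later. Syzygies coming from multiple points and from pencils are studied in \cite{D2}.

\begin{Lemma}\label{forms}
For a derivation $\theta$, let $\omega_\theta$ be the $1$-form whose coefficient vector is the cross product $\eps\times\theta$.
\begin{itemize}
\item[\rm(a)] The map $\theta\mapsto\omega_\theta$ induces a graded isomorphism $\Syz(f)\simeq\Omega(f)$.
\item[\rm(b)] Let $0\neq\omega\in\Omega(f)_r$, and write $\omega=g\omega_0$ with $\omega_0$ a foliation of degree $n$. The components of $C$ invariant under $\omega_0$ have total degree at least $n+s$. If $n=0$, then $C$ contains $s$ concurrent lines.
\item[\rm(c)] The curve $C$ contains at most $s$ concurrent lines.
\item[\rm(d)] Adding a general line to $C$ does not lower the gap and does not change $\tau-\delta$.
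\end{itemize}
\end{Lemma}

\begin{proof}
(a) The Koszul complex on $x,y,z$ is exact. Hence every projective $1$-form is $\omega_\theta$ for some $\theta$, unique modulo $R\eps$. The coefficient vector of $\omega_\theta\wedge df$ is
$$(\eps\times\theta)\times\nabla f=(\deg f)\,f\,\theta-\theta(f)\,\eps .$$
It is divisible by $f$ exactly when $\theta\in D(f)$.

(b) A component of $C$ whose equation does not divide $g$ is invariant under $\omega_0$. Such components have total degree at least $d-\deg g=d-r+n$. If $n=0$, we may choose coordinates in which $\omega_0=\omega_{\partial_z}$. An invariant irreducible form $h$ then divides $\partial_zh$. Thus $h\in\CC[x,y]$, and $V(h)$ is a line through $(0:0:1)$.

(c) If $f=hg$ with $h\in\CC[x,y]$ of degree $k$, then $g\,(x\,dy-y\,dx)\in\Omega(f)_{d-k}$. So $r\leq d-k$.

(d) If $\omega\in\Omega(f)$, then $\ell\omega\in\Omega(\ell f)$. The new singular points are nodes.
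\end{proof}

\begin{Lemma}\label{pencil}
Let $F,G$ be coprime forms of degree $c\geq1$. Let $F_1,\ldots,F_q$, with $q\geq2$, be distinct members of the pencil they span. If every $V(F_i)$ is supported on $C$, then $c(q-2)\leq s-2$.
\end{Lemma}

\begin{proof}
Consider the nonzero form $\eta=(F\,dG-G\,dF)/(F_1\cdots F_q)$. Up to a nonzero constant,
$$\eta=\frac1{F_3\cdots F_q}\Bigl(\frac{dF_1}{F_1}-\frac{dF_2}{F_2}\Bigr).$$
An irreducible factor $g$ of $F_1$ divides no other $F_i$. Hence $\eta=u\,dg/g+\gamma$, where $u$ and $\gamma$ are regular at the generic point of $V(g)$. The same holds for the factors of each $F_i$, and with $u=0$ for the remaining factors of $f$. It follows that $f\eta$ has polynomial coefficients and belongs to $\Omega(f)$. Its degree is $d-2-c(q-2)$, and this must be at least $r$.
\end{proof}

\subsection{Duality and the conductor}

Let $\mathcal J$ be the ideal sheaf of $J$, and let $e$ be the number of irreducible components of $C$. Part (i) below is \cite[Theorem 1]{D1}. We derive it from Koszul homology, as in the proof of the duality theorem of Hassanzadeh and Simis \cite[Theorem 1.2]{HS}. For line arrangements the dimensions in (ii) were computed in \cite{D5}.

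\begin{Proposition}\label{dimensions}
With the above notation:
\begin{itemize}
\item[\rm(i)] $\dim\Omega(f)_j=h^1(\mathcal J(2d-5-j))$ for $j\leq d-2$.
\item[\rm(ii)] $\dim\Omega(f)_{d-3}\leq\tau-\delta$ and $\dim\Omega(f)_{d-2}\leq\tau-\delta+e-1$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) If $C$ is smooth, both sides vanish. Otherwise $J$ has height $2$. The first Koszul homology $H_1$ of the three partials is then the last nonvanishing one, so
$$H_1\simeq\Ext^2_R(R/J,R)(-3d+3)$$
by \cite[Theorem 1.6.16]{BH}. There are no Koszul relations of degree $j\leq d-2$, hence $\Syz(f)_j=(H_1)_{j+d-1}$. By graded local duality at $\fm=(x,y,z)$, this space is dual to
$$H^1_\fm(R/J)_{2d-5-j}=H^1(\mathcal J(2d-5-j)).$$

(ii) Let $\nu\colon\widetilde C\to C$ be the normalization. Let $\mathcal I\subset\OO_{\pp^2}$ be the preimage of the conductor. It has colength $\delta$. Under the adjunction isomorphism $\OO_C(d-3)\simeq\omega_C$, the conductor corresponds to $\nu_*\omega_{\widetilde C}$. Thus there are exact sequences
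$$0\to\OO_{\pp^2}(i-3)\to\mathcal I(d-3+i)\to(\nu_*\omega_{\widetilde C})(i)\to0 .$$
For $i=1$ both outer terms have vanishing $H^1$, so $H^1(\mathcal I(d-2))=0$. For $i=0$ we obtain
$$0\to H^1(\mathcal I(d-3))\to\CC^e\to\CC\to H^2(\mathcal I(d-3))=0,$$
so $h^1(\mathcal I(d-3))=e-1$.

If $g(u,v)$ is an affine equation of $C$, then $\omega_C$ is locally generated by $du/g_v=-dv/g_u$. Since $du$ and $dv$ are regular on $\widetilde C$, both $g_u$ and $g_v$ lie in $\mathcal I$. Hence $\mathcal J\subset\mathcal I$, with quotient of length $\tau-\delta$. Consequently
$$h^1(\mathcal J(t))\leq\tau-\delta+h^1(\mathcal I(t))$$
for every $t$. Now apply (i), taking $t=d-2$ and $t=d-3$.
\end{proof}

\subsection{Three lower bounds for $\tau-\delta$}

\begin{Theorem}\label{analytic}
Let $C$ be a reduced plane curve with gap $s$ and $e$ irreducible components. Then:
\begin{itemize}
\item[\rm(i)] $\tau-\delta\geq\binom{s-1}2$.
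\item[\rm(ii)] If $C$ does not contain $s$ concurrent lines, then $\tau-\delta\geq\lfloor(s-1)^2/2\rfloor$.
\item[\rm(iii)] $\tau-\delta\geq\binom s2-e+1$. In particular, $\tau-\delta\geq\binom s2$ if $C$ is irreducible.
\end{itemize}
\end{Theorem}

\begin{proof}
Since $\tau\geq\delta$, we may assume that $s\geq2$. Fix $0\neq\omega\in\Omega(f)_r$. The subspaces
$$R_{s-3}\,\omega\subset\Omega(f)_{d-3},\qquad R_{s-2}\,\omega\subset\Omega(f)_{d-2}$$
have dimensions $\binom{s-1}2$ and $\binom s2$. So (i) and (iii) follow from Proposition~\ref{dimensions}(ii).

For (ii), factor $f=f_1\cdots f_e$. Let $\Lambda$ be the space of closed rational $1$-forms on $\pp^2$ given by
$$\sum_i\lambda_i\,\frac{df_i}{f_i},\qquad\text{where }\ \sum_i\lambda_i\deg f_i=0 .$$
It has dimension $e-1$, and $f\Lambda\subset\Omega(f)_{d-2}$. Put
$$W=\{\eta\in\Lambda\mid f\eta\in R_{s-2}\,\omega\},\qquad w=\dim W .$$
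The space $R_{s-2}\,\omega+f\Lambda$ has dimension $\binom s2+e-1-w$. Therefore Proposition~\ref{dimensions}(ii) gives
$$\tau-\delta\geq\binom s2-w .$$
As $\binom s2-\lfloor s/2\rfloor=\lfloor(s-1)^2/2\rfloor$, it is enough to show that $2w\leq s$. We may suppose that $w\geq2$, and we use the classical argument of Castelnuovo and de Franchis.

All elements of $W$ are proportional over the function field of $\pp^2$. Take $\eta_1,\eta_2\in W$ linearly independent over $\CC$. The rational functions $u$ with $du\wedge\eta_1=0$ form a field $K$ of transcendence degree at most $1$. Since $\eta_1$ and $\eta_2$ are closed, $K$ contains the nonconstant function $\eta_2/\eta_1$. By the extended L\"uroth theorem, $K=\CC(\varphi)$, where $\varphi=F/G$ for coprime forms $F,G$ of some degree $c\geq1$.

Each $\eta\in W$ can be written as $u\,d\varphi$, and $d\eta=0$ forces $u\in K$. Thus $\eta=\varphi^*\beta$ for a rational $1$-form $\beta$ on $\pp^1$. Suppose that $\beta$ has a pole of order $k\geq1$ at $t$. Along a component of multiplicity $a$ of the fiber over $t$, the form $\eta$ then has a pole of order $a(k-1)+1$. But $\eta$ has only simple poles, all on $C$. Hence $k=1$ and the whole fiber is supported on $C$.

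The forms on $\pp^1$ with at most simple poles at $q\geq1$ given points, and no other poles, form a space of dimension $q-1$. So at least $w+1$ fibers are supported on $C$, and Lemma~\ref{pencil} gives
$$c(w-1)\leq s-2 .$$
If $c=1$, then $\omega$ is a multiple of the degree $0$ foliation $F\,dG-G\,dF$. By Lemma~\ref{forms}(b), this contradicts the hypothesis. Hence $c\geq2$ and $2w\leq s$.
\end{proof}

None of the three bounds can be raised.

\begin{Proposition}\label{sharp}
Let $s\geq3$. Equality is attained in Theorem~\ref{analytic}{\rm(i)} for every $r\geq0$, and in {\rm(ii)} for every $r\geq2$. It is attained in {\rm(iii)} by an irreducible curve with $r=1$.
\end{Proposition}

\begin{proof}
For (i), take $s$ concurrent lines and $r$ general lines. Then $\tau-\delta=\binom{s-1}2$. The gap is at least $s$ by Lemma~\ref{forms}(c), and at most $s$ by (i).

For (ii), put $k=\lfloor s/2\rfloor+1$. Take $k$ smooth conics of the pencil $\langle F,G\rangle$ through four general points. If $s$ is odd, add the line through two of these points. The resulting curve has degree $s+2$ and is invariant under the degree $2$ foliation $F\,dG-G\,dF$, so its gap is at least $s$.

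This curve is singular only at the four base points. At each of them $F$ and $G$ give local coordinates in which the branches are lines. By (\ref{ordinary}),
$$\tau-\delta=
\begin{cases}
4\binom{k-1}2=s(s-2)/2 & \text{if $s$ is even,}\\[2pt]
2\binom{k-1}2+2\binom k2=(s-1)^2/2 & \text{if $s$ is odd.}
\end{cases}$$
Now add $r-2$ general lines and use Lemma~\ref{forms}(d). No three lines of the new curve are concurrent, so its gap is at most $s$ by (ii).

For (iii), take $f=x^d-y^{d-1}z$ with $d=s+1$. The partials are linearly independent and $y\partial_y-(d-1)z\partial_z$ kills $f$, so $r=1$. Here $\tau=(d-1)(d-2)=2\delta$, whence $\tau-\delta=\binom s2$.
\end{proof}

\begin{Corollary}\label{poincare}
If a reduced curve $C$ of degree $d$ is invariant under a foliation of degree $n$, then
$$d\leq n+\frac{3+\sqrt{1+8(\tau-\delta)}}2 .$$
If $C$ is irreducible, the right-hand side may be lowered by $1$.
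\end{Corollary}

\begin{proof}
We have $d-n\leq s$. Solve Theorem~\ref{analytic}(i) and (iii) for $s$.
\end{proof}

For nodal curves this is the bound of \cite{CL}.

\subsection{A topological companion}

If $\tau$ is replaced by $\mu$, one gets a bound that improves as the degree of the foliation grows. The proof adds two inequalities on a resolution of $C$. One is the familiar index inequality for a vector field along $C$, see \cite{CL,Br}. The other comes from the Bogomolov--Sommese vanishing theorem \cite[Corollary 6.9]{EV}:

\begin{quote}
If $\Delta$ is a simple normal crossing divisor on a smooth complex projective variety $X$, then every invertible subsheaf of $\Omega^1_X(\log\Delta)$ has Iitaka dimension at most $1$.
\end{quote}

Resolutions and logarithmic forms were applied to the Poincar\'e problem in \cite{CC} and \cite{BM}, respectively.

\begin{Theorem}\label{topological}
Let $C$ be a reduced curve of degree $d$, invariant under a foliation of degree $n\leq d-2$. Then
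$$(d-n-2)(2d-n-2)\leq4(\mu-\delta).$$
{\sc Supplement.} If all singular points of $C$ are ordinary, then also
$$(d-n-2)^2\leq\sum_p(m_p-2)^2 .$$
\end{Theorem}

\begin{proof}
We may assume that $d>n+2$. Blow up all singular points of $C$. Then keep blowing up the points where the reduced total transform fails to have normal crossings. This gives a surface $X$ on which the reduced total transform $\Delta$ has simple normal crossings.

Let $H$ be the pullback of a line and let $\widetilde C\subset X$ be the strict transform of $C$. For a center $q$, proper or infinitely near, let $m_q$ be the multiplicity at $q$ of the strict transform of $C$. Let $e_q\in\{0,1,2\}$ be the number of exceptional curves through $q$, and let $E_q$ be the total transform on $X$ of the exceptional curve of $q$. Put $\nu_q=m_q+e_q-2$ and $L=K_X+\Delta-(n-1)H$. Then
$$L=(d-n-2)H-\sum_q\nu_qE_q,\qquad \widetilde C=dH-\sum_qm_qE_q .$$

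The foliation is given by a section of $T_{\pp^2}(n-1)$ that has isolated zeros and is tangent to $C$. A local vector field tangent to a reduced curve vanishes at the singular points of that curve, because its flow preserves them. A vector field vanishing at a point lifts to the blowup of that point, and the lift is tangent to the exceptional curve. Every center is a singular point of the reduced total transform at its stage. Hence we obtain a nonzero section $v$ of
$$T_X(-\log\Delta)\otimes\OO_X((n-1)H)\simeq\Omega^1_X(\log\Delta)\otimes\OO_X(-L).$$

By the vanishing theorem, $L$ is not big. Since $L\cdot H>0$, Riemann--Roch would make $L$ big if $L^2>0$. Therefore
\begin{equation}\label{square}
L^2\leq0 .
\end{equation}
When the singular points are ordinary, they are the only centers, and (\ref{square}) is the supplement.

Let $\Gamma$ be a component of $\widetilde C$. As the foliation has isolated zeros, $v$ restricts to a nonzero section of $T_\Gamma((n-1)H)$. This section vanishes at the $(\Delta-\Gamma)\cdot\Gamma$ points where $\Gamma$ meets the rest of $\Delta$. By adjunction,
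$$(\Delta-\Gamma)\cdot\Gamma\leq-(K_X+\Gamma)\cdot\Gamma+(n-1)H\cdot\Gamma,$$
that is, $L\cdot\Gamma\leq0$. Summing over $\Gamma$ and adding (\ref{square}) gives $L\cdot(L+\widetilde C)\leq0$. In other words,
\begin{equation}\label{sum}
(d-n-2)(2d-n-2)\leq\sum_q\nu_q(\nu_q+m_q).
\end{equation}

It remains to evaluate the part of this sum lying over one singular point $p$. One has
$$\nu_q(\nu_q+m_q)=2m_q(m_q-1)+
\begin{cases}
-4(m_p-1) & \text{if $q=p$,}\\
-(m_q-1) & \text{if $e_q=1$,}\\
2m_q & \text{if $e_q=2$,}
\end{cases}$$
and $\sum_qm_q(m_q-1)=2\delta_p$. Consider the intersection number of the strict transform with the reduced exceptional divisor over $p$. It equals $m_p$ after the first blowup and $b_p$ at the end. A later blowup at $q$ changes it by $(1-e_q)m_q$. Hence $\sum_{e_q=2}m_q=m_p-b_p$. The contribution of $p$ to (\ref{sum}) is therefore
$$4(\delta_p-b_p+1)-2(m_p-b_p)-\sum_{e_q=1}(m_q-1).$$
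By Milnor's formula this is at most $4(\mu_p-\delta_p)$.
\end{proof}

\begin{Example}
Let $C$ be the union of $k\geq2$ smooth members of a general pencil $\langle F,G\rangle$ of degree $c$. It is invariant under the foliation $F\,dG-G\,dF$, of degree $n=2c-2$. By (\ref{ordinary}), applied at the $c^2$ base points, both sides of the inequality equal $2c^2(k-1)(k-2)$. Thus for every even $n$ equality occurs in infinitely many degrees $d$.
\end{Example}

\section{The least Tjurina number of a line arrangement}\label{lines}

From now on $C$ is the union of an arrangement $\A$ of $d$ lines, and $m$ is the largest multiplicity of a point of $\A$. Here $\delta=\binom d2$, so (\ref{ordinary}) gives
$$\sigma(\A):=\tau-\binom d2=\mu-\delta=\sum_p\binom{m_p-1}2,$$
the sum running over the multiple points. This number does not increase on passing to a subarrangement. By Lemma~\ref{forms}(c), the condition $r\neq d-m$ means that $m<s$.

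\subsection{Monomial arrangements}

We begin with the examples that will prove sharpness. The following lemma serves to compute their gap. It can also be read off from \cite{D2,D5}.

\begin{Lemma}\label{twoforms}
If $m<s$, then $r\geq m-1$ and $\sigma(\A)\geq\binom{s-1}2+\binom{m-1}2$.
\end{Lemma}

\begin{proof}
Take $0\neq\omega_\theta\in\Omega(f)_r$. Let $\omega_{\theta'}\in\Omega(f)_{d-m}$ be the form attached to a point of multiplicity $m$ in the proof of Lemma~\ref{forms}(c). It is a multiple of a foliation of degree $0$, whereas $\omega_\theta$ is not, by Lemma~\ref{forms}(b). So the two forms are linearly independent over $R$, and
$$R_{s-3}\,\omega_\theta\oplus R_{m-3}\,\omega_{\theta'}\subset\Omega(f)_{d-3}.$$
Proposition~\ref{dimensions}(ii) gives the bound on $\sigma(\A)$. Finally, $\det(\eps,\theta,\theta')$ is a nonzero form of degree $1+r+d-m$ that vanishes on every line of $\A$. Hence $r\geq m-1$.
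\end{proof}

\begin{Proposition}\label{monomial}
Let $n,s,r$ be integers with $n+2\leq s\leq2n$ and $r\geq n$. There is an arrangement of $r+s$ lines with gap $s$, with $m=n+1$, and with
$$\sigma=\binom{s-1}2+\binom n2 .$$
\end{Proposition}

\begin{proof}
Put $j=s-n-1$, so that $1\leq j\leq n-1$. Let $\zeta$ be a primitive $(n-1)$th root of unity. Consider the $n+s$ lines
$$xyz\,(x^{n-1}-z^{n-1})(y^{n-1}-z^{n-1})\prod_{i=1}^j(x-\zeta^iy)=0 .$$
The derivation $x^n\partial_x+y^n\partial_y+z^n\partial_z$ is tangent to all of them, so the gap is at least $s$.

The coordinate points have multiplicities $n+1$, $n+1$ and $j+2$. There are $j(n-1)$ further triple points, and all other multiple points are double. Thus $m=n+1<s$ and
$$\sigma=2\binom n2+\binom{j+1}2+j(n-1)=\binom{n+j}2+\binom n2 .$$
Add $r-n$ general lines. This changes neither $m$ nor $\sigma$, and the gap remains at least $s$. By Lemma~\ref{twoforms} it cannot exceed $s$.
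\end{proof}

\subsection{Foliations with many invariant lines}

Part (a) of the next lemma is well known \cite{AGL,Pe}. Part (b) is close to a result of Monteiro, S\'a Earp and Silva \cite[Theorem 3.1]{MSS}, who assume that the characteristic polynomial splits. As in those papers, the tool is the inflection curve of the foliation.

\begin{Lemma}\label{inflection}
Let $\B$ be an arrangement of $b\geq2$ lines, invariant under a foliation $\omega_\theta$ of degree $n\geq1$. Then:
\begin{itemize}
\item[\rm(a)] $b\leq3n$.
\item[\rm(b)] If $b\geq3n-1$, then $\B$ is free with exponents $(n,b-n-1)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $h$ be the equation of $\B$ and put $D=D(h)$. For derivations $\xi,\xi'$, let $\nabla_\xi\xi'$ be obtained by applying $\xi$ to the coefficients of $\xi'$. For a linear form $\ell$ one has $(\nabla_\xi\xi')(\ell)=\xi(\xi'(\ell))$. Hence $D$ is closed under $\nabla$. The determinant of three elements of $D$ is divisible by $h$. In particular $h$ divides
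$$\Theta=\det(\eps,\theta,\nabla_\theta\theta)\in R_{3n}.$$

(a) It is enough to show that $\Theta\neq0$. Suppose otherwise. Then every integral curve $\gamma$ of $\theta$ in $\CC^3$ has vanishing Wronskian $\det(\gamma,\gamma',\gamma'')$, so it lies in a plane through the origin. Thus the foliation has infinitely many invariant lines. Any two of them meet at a singular point, so infinitely many pass through one point, say $(0:0:1)$. The form $\det(\eps,\theta,\partial_z)$ vanishes on all of these, hence is zero. This form is the coefficient of $dz$ in $\omega_\theta$. Therefore $\omega_\theta$ is a multiple of $x\,dy-y\,dx$, which contradicts $n\geq1$.

(b) Consider the homogeneous ideal
$$\fb=\{\det(\eps,\theta,\xi)/h\mid\xi\in D\}.$$
Fix a point $P\in\CC^3\setminus\{0\}$. The module $D$ is graded and reflexive, so it is free at $P$. As $\eps$ does not vanish at $P$, there is a basis $\eps,\xi_1,\xi_2$ of $D_P$. By Saito's criterion \cite{Sa}, its determinant is $h$ times a unit. Writing $\theta=a_0\eps+a_1\xi_1+a_2\xi_2$, we get $\fb_P=(a_1,a_2)$.

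Since $\fb$ is homogeneous, $\eps$ preserves $\fb_P$. Hence, for $i=1,2$,
$$\theta(a_i)=a_0\,\eps(a_i)+a_1\xi_1(a_i)+a_2\xi_2(a_i)\in\fb_P .$$
Using $\nabla_\theta\eps=\theta$, we find
$$\nabla_\theta\theta=\theta(a_0)\,\eps+a_0\theta+\sum_{i=1}^2\bigl(\theta(a_i)\,\xi_i+a_i\nabla_\theta\xi_i\bigr).$$
The last sum lies in $\fb_PD_P$. It follows that $\Theta/h\in\fb_P^2$.

Now $\Theta/h$ is a nonzero form of degree at most $1$, so it does not vanish to order two at $P$. Thus $(a_1,a_2)$ is the unit ideal. As $P$ was arbitrary, $\theta$ and the map $\xi\mapsto\det(\eps,\theta,\xi)/h$ give an exact sequence
$$0\to\OO_{\pp^2}(-n)\to\widetilde{D/R\eps}\to\OO_{\pp^2}(n+1-b)\to0 .$$
It splits, because line bundles on $\pp^2$ have vanishing $H^1$. The module $D/R\eps\simeq\Syz(h)$ has depth at least $2$, so it is the module of twisted sections of its sheaf. It is therefore free with the stated exponents.
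\end{proof}

For a free arrangement $\B$ with exponents $(d_1,d_2)$, the formula for $\tau$ recalled in the Introduction becomes
\begin{equation}\label{free}
\sigma(\B)=\binom{d_1}2+\binom{d_2}2 .
\end{equation}

\subsection{Arbitrary arrangements}

\begin{Theorem}\label{main}
Let $\A$ be an arrangement of $d$ lines in $\pp^2$ with $r\neq d-m$. Put $s=d-r$ and $a=\lceil s/2\rceil$. Then:
\begin{itemize}
\item[\rm(i)] $d/3\leq r\leq d-4$.
\item[\rm(ii)] $\displaystyle\tau\geq\binom d2+\binom{s-1}2+\binom a2$.
\item[\rm(iii)] For $s\neq5$, equality holds in {\rm(ii)} if and only if $\A$ has a free subarrangement $\B$ with exponents $(a,s-1)$ such that the lines of $\A\setminus\B$ contain only double points of $\A$.
\end{itemize}
Conversely, every pair $(d,r)$ satisfying {\rm(i)} is realized by an arrangement with $r\neq d-m$ for which equality holds in {\rm(ii)}.
\end{Theorem}

\begin{proof}
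We have $s>m\geq2$. If $s=3$, then $m=2$ and $\sigma(\A)=0$, contrary to Theorem~\ref{analytic}(i). So $s\geq4$.

Since $\A$ has no $s$ concurrent lines, Lemma~\ref{forms}(b) provides a foliation of degree $n$, with $1\leq n\leq r$, and a subarrangement $\B$ of exactly $n+s$ invariant lines. By Lemma~\ref{inflection}(a), $s\leq2n$. Hence $r\geq n\geq a$, which proves (i).

Set $N=\binom{s-1}2+\binom a2$. For (ii) it suffices to show that $\sigma(\B)\geq N$.

Suppose first that $n=a$. Then $n+s\geq3n-1$. By Lemma~\ref{inflection}(b), $\B$ is free with exponents $(a,s-1)$, and (\ref{free}) gives $\sigma(\B)=N$.

Suppose next that $n\geq a+1$. Theorem~\ref{topological}, applied to $\B$, gives
$$4\sigma(\B)\geq(s-2)(2s+n-2)\geq(s-2)(2s+a-1).$$
If $s=2a$, then $4N=(2a-2)(5a-2)$, so
$$4\sigma(\B)\geq(2a-2)(5a-1)=4N+2a-2>4N .$$
If $s=2a-1$, then $a\geq3$ and $4N=(2a-2)(5a-6)$, so
$$4\sigma(\B)\geq(2a-3)(5a-3)=4N+a-3\geq4N .$$
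The last inequality is strict unless $s=5$. This proves (ii).

Assume now that $s\neq5$ and $\sigma(\A)=N$. By the above, $n=a$, the arrangement $\B$ is free with exponents $(a,s-1)$, and $\sigma(\B)=\sigma(\A)$. The last equality says exactly that no line of $\A\setminus\B$ contains a point of multiplicity at least $3$. The other implication in (iii) follows from (\ref{free}).

Finally, if $(d,r)$ satisfies (i), then $a+2\leq s\leq2a$ and $r\geq a$. Proposition~\ref{monomial}, with $n=a$, gives the required arrangement.
\end{proof}

\begin{Remark}
The monomial arrangements are not the only extremal ones. The Hesse arrangement of $12$ lines and the icosahedral arrangement of $15$ lines are free with exponents $(4,7)$ and $(5,9)$. They attain the bound for $s=8$ and $s=10$. The exception $s=5$ in (iii) is necessary, as will be seen next.
\end{Remark}

\subsection{Prescribed multiplicity}

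One may also fix $m$. The minimum is then known at both ends of its range.

\begin{Proposition}\label{prescribed}
Among the arrangements with given $d$, $r$ and $m$, the least Tjurina number is:
\begin{itemize}
\item[\rm(a)] $\binom d2+\binom{s-1}2+\binom{m-1}2$, if $s/2+1\leq m<s$ and $r\geq m-1$;
\item[\rm(b)] $\binom d2+(s-2)^2$, if $m=3$, $s\geq4$ and $d\geq3(s-2)$.
\end{itemize}
\end{Proposition}

\begin{proof}
(a) Combine Lemma~\ref{twoforms} with Proposition~\ref{monomial} for $n=m-1$.

(b) Here $\sigma(\A)$ is the number of triple points. The supplement to Theorem~\ref{topological}, applied to the subarrangement $\B$ in the proof of Theorem~\ref{main}, shows that this number is at least $(s-2)^2$.

For an example, put $q=s-2$ and let $U$ be the group of $q$th roots of unity. For $t\neq0$ set
$$\ell_t=tx+t^2y+(1-t^3)z .$$
Three distinct lines $\ell_{t_1},\ell_{t_2},\ell_{t_3}$ are concurrent exactly when $t_1t_2t_3=1$, and no four are concurrent. Let $F_1,F_2,F_3$ be the products of the $\ell_t$ over the cosets $2U$, $3U$ and $\frac16U$. Comparing absolute values shows that a concurrent triple takes one line from each coset. Hence $F_1F_2F_3=0$ has exactly $q^2$ triple points, and they form the reduced complete intersection $V(F_1,F_2)$. Since $F_3$ vanishes there, it belongs to the pencil $\langle F_1,F_2\rangle$.

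Add $d-3q$ general lines. The gap is at least $q+2$ by Lemma~\ref{pencil}, and at most $q+2$ by the lower bound just proved.
\end{proof}

For $s=5$, the arrangement in (b) has $\sigma=9$ and so attains the bound of Theorem~\ref{main}. For $d=9$ each of its lines contains a triple point, so it has no subarrangement as in Theorem~\ref{main}(iii).

Two finer questions are left open.

\begin{Question}
What is the least Tjurina number of an arrangement with given $d$, $r$ and $m$ when $4\leq m<s/2+1$? Theorem~\ref{main} gives a lower bound, but the monomial examples have larger $m$.
\end{Question}

\begin{Question}
For irreducible curves, the bound $\tau-\delta\geq\binom s2$ is the best one depending only on $s$. What is the least value of $\tau-\delta$ when $r\geq2$ is prescribed as well?
\end{Question}

\end{document}
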